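\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
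\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Very affine hypersurfaces beyond projectivity]{Mirror symmetry for very affine hypersurfaces beyond projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gammage and Shende identified the wrapped Fukaya category of a hypersurface in $(\CC^\times)^n$ with the category of coherent sheaves on the boundary divisor of a quasiprojective toric stack. We extend their theorem to toric stacks which need not be quasiprojective. It is enough for the fan to be regular on each facet of the Newton polytope separately, and weaker conditions also suffice. This covers all star-shaped triangulations in dimension at most three, and also smooth toric varieties which no sequence of toric flops makes quasiprojective. For an arbitrary star-shaped triangulation, we prove the theorem for every sufficiently high root stack.

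There are three steps. We show that quasi-symmetric windows work on non-regular triangulations. We prove that derived equivalences between toric crepant resolutions can be chosen to glue as soon as they exist on each cell for the reason of being equivalent to projective ones. Finally, we restrict the glued equivalence to the boundary divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two sides of mirror symmetry for a very affine hypersurface depend on different amounts of data. The wrapped Fukaya category of a general hypersurface depends only on its Newton polytope. To write down a mirror, one must also triangulate the polytope. Gammage and Shende \cite{GS} showed that a star-shaped triangulation gives a mirror, namely the boundary divisor of the associated toric stack, provided that the triangulation is \emph{regular}, or equivalently that the stack is quasiprojective.

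Regularity is not needed to state their theorem, but it is the starting point of the proof. The convex function which induces the triangulation supplies the coefficients of a tropical degeneration of the hypersurface. A non-regular triangulation has no such function. One might hope to reach it from a regular triangulation by flips, each of which gives a derived equivalence, but Santos \cite{Sa} and Liu \cite{Li} have found triangulations which cannot be reached in this way.

Our purpose is to get past both obstacles. The argument rests on three facts:
\begin{enumerate}
\item \label{it:local} On suitable polytopes, all triangulations give the same derived category, whether or not they are connected by flips.
\item \label{it:glue} Equivalences with regular models, given separately on the cells of a polyhedral complex, can be corrected so that they glue.
\item \label{it:boundary} The glued equivalence restricts to the toric boundary.
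\end{enumerate}
These lead to a combinatorial class of triangulations, which we call \emph{tame} (Definition~\ref{def:tame}), and to the following result.

\begin{theorem}\label{main}
Fix the following:
\begin{itemize}
\item a lattice $N$ of rank $n$;
\item an $n$-dimensional lattice polytope $\Delta^\vee\subset N_\RR$ containing the origin;
\item a star-shaped triangulation $\Sigma$ of $\Delta^\vee$, regular or not.
\end{itemize}
Let $\bT_\Sigma$ be the associated smooth toric stack, and let $F_W$ be a general fiber of a general Laurent polynomial $W$ with Newton polytope $\Delta^\vee$.

\textup{(A)} If $\Sigma$ induces a tame triangulation on each facet of $\Delta^\vee$ not containing the origin, then
\[
\Coh(\partial\bT_\Sigma)\cong\Fuk(F_W).
\]
A triangulation $T$ of a facet $P$ is tame in each of the following cases, and different facets may fall under different cases:
\begin{enumerate}
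\item[(a)] $T$ is regular;
\item[(b)] $\dim P\le 2$, or $T$ has at most $\dim P+4$ vertices;
\item[(c)] the vertex set of $T$ is quasi-symmetric, for instance a Lawrence configuration;
\item[(d)] $T$ is connected by flips to a tame triangulation;
\item[(e)] $T$ refines a regular subdivision of $P$ and is tame on its maximal cells.
\end{enumerate}
In particular, the equivalence holds for every $\Sigma$ when $n\le 3$.

\textup{(B)} For every $\Sigma$ and all sufficiently large integers $k$, there is an equivalence
\[
\Coh(\partial\bT_{k\Sigma})\cong\Fuk(F_{W_k}),
\]
where $W_k$ is a general Laurent polynomial with Newton polytope $k\Delta^\vee$.
\end{theorem}

The stack $\bT_{k\Sigma}$ is obtained from $\bT_\Sigma$ by taking $k$-th roots of the toric divisors. It has the same coarse space as $\bT_\Sigma$, so it is no more projective. On the other side, one may take for $F_{W_k}$ the preimage of $F_W$ under $z\mapsto z^k$. Thus (B) says that \emph{every} star-shaped triangulation gives a mirror after passing to a finite cover.

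The statement one would most like is (B) with $k=1$, that is, (A) with no hypothesis. We do not prove it, and we do not know whether it is true. Section~\ref{sec:remains} describes what a smallest obstruction would have to look like.

The main point of the paper is (\ref{it:glue}). Equivalences between crepant resolutions are not canonical, and choices made on two adjacent cells will usually disagree on their common face. We show in Section~\ref{sec:patch} that the discrepancy can always be removed, because autoequivalences extend from the boundary of a cell to its interior. Fact (\ref{it:local}) is proved in Section~\ref{sec:windows}, and fact (\ref{it:boundary}) in Section~\ref{sec:infinity}. The next section explains the strategy and deduces Theorem~\ref{main} from these results.

\section{Our approach}

\subsection{An illustration}

Let $u_1,u_2,u_3\in\ZZ^2$ generate the rays of the fan of $\mathbb{P}^2$, and let $\Delta^\vee\subset\RR^3$ be the prism with vertices $a_i=(u_i,1)$ and $b_i=(u_i,-1)$. Divide its three sides along the diagonals $a_ib_{i+1}$, with indices taken modulo $3$, and cone to the origin. A convex function $\alpha$ inducing this triangulation would satisfy
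\[
\alpha(a_i)+\alpha(b_{i+1})<\alpha(b_i)+\alpha(a_{i+1}),\qquad i=1,2,3.
\]
The sum of these inequalities is $0<0$. So the toric stack is proper but not projective.

On any one side of the prism there is no difficulty: the two diagonals are related by a flop, and so by a derived equivalence. This equivalence is the identity over the edges of that side. We may therefore apply it on whichever sides we like and glue, arriving at a projective stack.

In higher dimensions, two facets can meet in a face which has many triangulations and a large group of autoequivalences. Each facet may have its own route to a regular triangulation, while no flip along that route is available in the whole fan. We will give up on following such routes globally. We keep only the equivalences which they produce, and then alter these until they match.

\subsection{The regular case}

We work over $\CC$. We write $\Coh$ for the dg category of bounded complexes with coherent cohomology, and $\Fuk$ for the split-closed derived wrapped Fukaya category. The hypersurface $F_W$ carries the restriction of a toric Liouville form on $(\CC^\times)^n$. Our only symplectic input is the following.

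\begin{theorem}[{\cite[Theorem 1.0.1]{GS}, \cite{Zh}, \cite[Theorems 1.1, 1.2]{SV3}}]\label{thm:GS}
The category $\Fuk(F_W)$ is the same for all nondegenerate fibers with Newton polytope $\Delta^\vee$. If $\Sigma_0$ is a regular star-shaped triangulation of $\Delta^\vee$, then $\Coh(\partial\bT_{\Sigma_0})\cong\Fuk(F_W)$.
\end{theorem}

The proof in \cite{GS} uses an auxiliary hypothesis on the fan, which was removed by Zhou \cite{Zh}. It also uses a tropically modified Liouville structure, which was compared with the toric one by \v Spenko and Van den Bergh \cite{SV3}. Hu and Shende \cite{HS} have shown that the Liouville form coming from an affine embedding gives the same category.

\subsection{Proof of Theorem \ref{main}}

Let $S$ be the complex of faces of $\Delta^\vee$ which do not contain the origin. A star-shaped triangulation is the cone from the origin over a triangulation of $S$, and we use the same letter for both. Fix a regular star-shaped triangulation $\Sigma_0$; one is obtained by pulling first the origin and then the vertices of $\Delta^\vee$. We will construct the diagram
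\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\Coh(\partial\bT_\Sigma)\ar[r,"i_*"]\ar[d,"\cong"'] & \Coh(\bT_\Sigma)\ar[d,"\cong"]\\
\Coh(\partial\bT_{\Sigma_0})\ar[r,"i_*"]\ar[d,"\cong"'] & \Coh(\bT_{\Sigma_0})\\
\Fuk(F_W) &
\end{tikzcd}
\end{equation}
whose bottom arrow is Theorem~\ref{thm:GS}.

In Section~\ref{sec:local} we define a \emph{local equivalence} between two triangulations of a polytope. It is a torus-equivariant derived equivalence between the corresponding crepant resolutions, linear over their common affine base. Local equivalences can be restricted to faces. We call a triangulation \emph{standard} if it is locally equivalent to a regular one; this property passes to faces. We prove:
\begin{quote}\textbf{Tame triangulations are standard (Corollary~\ref{cor:tame}).}\end{quote}
Every cell of $S$ lies in a facet not containing the origin. So under the hypothesis of (A), both $\Sigma$ and $\Sigma_0$ are standard on every cell of $S$. Next:
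\begin{quote}\textbf{If two triangulations of a complex are standard on every cell, there are local equivalences between them, one for each cell, compatible with restriction to faces (Theorem~\ref{thm:glue}).}\end{quote}
\begin{quote}\textbf{For $\Sigma$ and $\Sigma_0$, such a family induces the commuting square in \eqref{eq:diagram} (Proposition~\ref{prop:infinity}).}\end{quote}
The left column of \eqref{eq:diagram} is then the equivalence of (A). Criteria (a)--(e) are checked in Lemma~\ref{lem:criteria}. Part (B) follows by applying (A) to $k\Delta^\vee$ and using one more result:
\begin{quote}\textbf{All sufficiently large dilates of a triangulation are tame (Proposition~\ref{prop:dilate}).}\end{quote}
The rest of the paper proves these statements. \qed

\subsection{Other related works}

The theorem of \cite{GS} has been extended to complete intersections by Morimura, Sibilla and Zhou \cite{MSZ} and by Ko\v zevnikov \cite{Ko}. These works, like \cite{Zh,SV3}, use regular triangulations. Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ} asked whether regularity can be dropped from their description of the topological skeleton. In \cite{GS2}, a Weinstein mirror is glued together from local pieces without any projectivity assumption. The issue for us is whether the mirror can be taken to be an algebraic hypersurface.

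The right column of \eqref{eq:diagram} is an instance of the conjecture of Bondal--Orlov and Kawamata that crepant resolutions are derived equivalent; see \cite[Conjecture 1.2]{VdB}. The projective toric case is due to Kawamata \cite{Ka}, and can also be obtained by variation of GIT \cite{BFK,HL}. Those methods work one flip at a time, and we claim no new mechanism for fans which are globally connected by flips to a regular one. Particular non-projective threefolds are treated in \cite{Lo} and \cite[Appendix C]{SV2}.

The windows of Section~\ref{sec:windows} are those of \v Spenko--Van den Bergh \cite{SV1} and Halpern-Leistner--Sam \cite{HLS}, who consider GIT quotients. Our induction with Koszul complexes is adapted from theirs; what we add is that no stability parameter is needed. The correction procedure in Proposition~\ref{prop:extend} is modeled on Moore's proof that simplicial groups are Kan complexes. To our knowledge, the gluing theorem is new, as are the resulting equivalences for triangulations not connected by flips to regular ones.

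\section{Toric geometry}

\subsection{Triangulations}

We refer to \cite{DRS,GKZ} for background. Polytopes have their vertices in $N$ unless we say otherwise. A \emph{complex} is a finite polyhedral complex of such polytopes, including the empty cell. A \emph{subdivision} of a polytope $P$ is a complex with support $P$. A \emph{triangulation} of a polytope or complex is a subdivision of it into simplices. A subdivision is \emph{regular} if its maximal cells are the domains of linearity of a convex piecewise-linear function. Pulling the vertices one at a time refines a regular subdivision to a regular triangulation.

A \emph{circuit} is a minimal affinely dependent set $Z\subset N$. Its convex hull has exactly two triangulations $T_\pm$ with vertices in $Z$, and they agree on all proper faces. A \emph{flip} replaces a subcomplex $T_+*L$ of a triangulation by $T_-*L$, where $L$ is the common link of the maximal simplices of $T_+$. The triangulations before and after the flip refine a common subdivision. Its cells are the iterated pyramids $\tau*\Conv(Z)$ for $\tau\in L$, together with simplices belonging to both triangulations. We use the following known results.

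\begin{theorem}\label{thm:flips}
Let $A\subset N$ be finite and $P=\Conv(A)$. Any two regular triangulations of $P$ with vertices in $A$ are connected by flips through regular triangulations \textup{\cite[Chapter 7]{GKZ}}. All triangulations of $P$ with vertices in $A$ are connected by flips if $\dim P\le2$ \textup{\cite[Chapter 3]{DRS}} or if $|A|\le\dim P+4$ \textup{\cite{AS}}.
\end{theorem}

For finite $A\subset N$, let $V$ be the quotient of $\RR^A$ by the restrictions of affine functions. Write $\beta\colon\RR^A\to V$ for the projection and $\beta_v=\beta(e_v)$. Constants are affine, so $\sum_v\beta_v=0$. Following \cite{SV1}, we call $A$ \emph{quasi-symmetric} if
\[
\sum_{\beta_v\in\ell}\beta_v=0\quad\text{for every line $\ell\subset V$ through the origin.}
\]
This holds whenever $\dim V\le1$, hence for circuits and iterated pyramids over them. It also holds for a \emph{Lawrence configuration} $\{(0,e_j),(u_j,e_j)\}_{j=1}^r\subset\ZZ^d\times\ZZ^r$, since there the $\beta_v$ come in opposite pairs.

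\begin{defn}\label{def:tame}
The \emph{tame} triangulations are the smallest class of triangulations of polytopes with the following properties.
\begin{enumerate}
\item[(T1)] Regular triangulations are tame.
\item[(T2)] If $A$ is quasi-symmetric, every triangulation of $\Conv(A)$ with vertices in $A$ is tame.
\item[(T3)] Suppose that $T$ and $T'$ refine a common subdivision of $P$, and that both are tame on each of its maximal cells. If $T'$ is tame, so is $T$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:criteria}
Each of the conditions \textup{(a)--(e)} of Theorem~\ref{main} implies tameness.
\end{lemma}
\begin{proof}
Cases (a) and (c) are (T1) and (T2). For (d), apply (T3) to the subdivision attached to a flip, using (T2) on its cells. Case (b) follows from (d) and Theorem~\ref{thm:flips}. For (e), apply (T3) with $T'$ a regular triangulation refining the given regular subdivision; the restriction of $T'$ to each cell is regular.
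\end{proof}

\subsection{Dilation}

\begin{prop}\label{prop:dilate}
For any triangulation $T$ of $P$, the triangulation $kT$ of $kP$ is tame for all sufficiently large $k$.
\end{prop}
\begin{proof}
We work in the affine span of $P$, of dimension $d\ge1$, and temporarily allow vertices outside $N$. Let $m_1,\dots,m_r$ be affine equations for the hyperplanes spanned by the $(d-1)$-simplices of $T$. The convex function $\sum|m_i|$ defines a regular subdivision of $P$ refining $T$. Refine this to a regular triangulation $T'$. There are heights $h$ on the vertices of $T'$ with the following property: for each $d$-simplex of $T'$, the affine function interpolating $h$ at its vertices is strictly less than $h$ at all other vertices.

Move each vertex of $T'$ slightly, within the relative interior of the smallest simplex of $T$ containing it, and keep its height. The vertices of $P$ stay fixed. If the moves are small, the $d$-simplices remain nondegenerate and the strict inequalities persist. The moved simplices are therefore maximal cells of the regular subdivision of $P$ defined by the moved points and their heights. Each facet of a moved simplex either lies in $\partial P$ or is shared with another moved simplex. The maximal cells of a subdivision are connected through interior facets, so there are no other maximal cells. We obtain a regular triangulation $T''$, and it still refines $T$.

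As $k$ grows, the points of $\frac1kN$ become dense in every simplex of $T$. So for all large $k$ we can choose $T''$ with vertices in $\frac1kN$. Then $kT''$ is a regular lattice triangulation refining $kT$. Apply (T3) to $kT$ and $kT''$, with $kT$ itself as the common subdivision.
\end{proof}

\subsection{Stacks}\label{sec:stacks}

Let $T$ be a triangulation of a complex, with vertices in a finite set $A$. Let $U_T\subset\Af^A$ be the open set of points $x$ for which $\{v: x_v=0\}$ is the vertex set of a simplex of $T$, possibly the empty one. Put
\[
\cX_T=[U_T/\Gm^A],\qquad \cD(T)=\QCoh(\cX_T).
\]
Enlarging $A$ does not change $\cX_T$. A subcomplex of $T$ gives an open substack. The empty simplex gives the open point, and a single vertex gives $\cA=[\Af^1/\Gm]$.

Let $M$ be the dual lattice of $N$, and let $\TT=N\otimes\Gm$. The points of $A$ define a homomorphism $\Gm^A\to\TT$, and so a map $\cX_T\to B\TT$. For a star-shaped triangulation $\Sigma$, regarded as a triangulation of the faces not containing the origin, the toric stack of \cite{BCS} is
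\[
\bT_\Sigma=\cX_\Sigma\times_{B\TT}\mathrm{pt}.
\]
Its boundary $\partial\bT_\Sigma$ is cut out by $\prod_v x_v$.

Let $\Aff=\ZZ\oplus M$ be the group of integer-valued affine functions on $N$. For a polytope $P$, let $\Aff_P$ be the monoid of those which are nonnegative on $P$, and put
\[
\cZ_P=[\Spec\CC[\Aff_P]/\Spec\CC[\Aff]],\qquad \cR_P=\QCoh(\cZ_P).
\]
Thus $\cZ_P$ is the Gorenstein affine toric variety of the cone over $P\times\{1\}$, modulo its torus. An inclusion $Q\subset P$ gives a map $\cZ_Q\to\cZ_P$. This is an open immersion if $Q$ is a face, and $\cZ_\emptyset$ is the open point. If $T$ triangulates $P$, evaluation $\Aff_P\to\NN^A$ gives a map $\cX_T\to\cZ_P$. The preimage of $\cZ_Q$, for a face $Q$, is $\cX_{T|_Q}$.

All these stacks are quotients of quasi-affine schemes by diagonalizable groups, and so are perfect in the sense of Ben-Zvi, Francis and Nadler. For maps $\cX\to\cZ\leftarrow\cY$ of perfect stacks, \cite[Theorem 1.2]{BFN} gives
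\begin{equation}\label{eq:BFN}
\QCoh(\cX)\otimes_{\QCoh(\cZ)}\QCoh(\cY)\cong\QCoh(\cX\times_\cZ\cY)\cong\Fun_{\QCoh(\cZ)}(\QCoh(\cX),\QCoh(\cY)).
\end{equation}
Here fiber products are derived and functors preserve colimits.

\section{Local equivalences}\label{sec:local}

\subsection{Definition}

Let $T$ and $T'$ triangulate $P$. By \eqref{eq:BFN}, an $\cR_P$-linear equivalence $\Phi\colon\cD(T)\to\cD(T')$ has, for each face $Q$, a base change
\[
\Phi|_Q\colon\cD(T|_Q)\to\cD(T'|_Q).
\]
In particular $\Phi|_\emptyset$ is an autoequivalence of $\Vect=\QCoh(\mathrm{pt})$.

\begin{defn}
A \emph{local equivalence} from $T$ to $T'$ is an $\cR_P$-linear equivalence $\Phi\colon\cD(T)\to\cD(T')$ together with an isomorphism $\Phi|_\emptyset\cong\id$. We write $\Eq(T,T')$ for the space of these, and $\Aut(T)=\Eq(T,T)$. We call $T$ \emph{standard} if $\Eq(T,T')\neq\emptyset$ for some regular triangulation $T'$ of $P$.
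\end{defn}

Local equivalences can be composed, inverted and restricted to faces. In particular, a standard triangulation is standard on each face. The normalization at the open point removes all questions of higher coherence:

\begin{lemma}\label{lem:discrete}
The space $\Eq(T,T')$ is discrete.
\end{lemma}
\begin{proof}
It is a fiber of the map from $\cR_P$-linear equivalences to autoequivalences of $\Vect$. So it suffices to show that the space of $\cR_P$-linear endomorphisms of the identity of $\cD(T)$ is the discrete set $\CC$, identified with that for $\Vect$ by restriction.

By \eqref{eq:BFN}, this is the space of endomorphisms of $K=\delta_*\cO$, where $\delta\colon\cX_T\to\cX_T\times_{\cZ_P}\cX_T$ is the diagonal. The map $\delta$ is affine, so $K$ lies in the heart of the standard t-structure and its space of endomorphisms is discrete. Let $j$ be the inclusion of the open point in the fiber product. The map $K\to j_*j^*K$ is the pushforward under $\delta$ of the injection $\cO\to\cO[\prod_v x_v^{-1}]$, and is therefore injective. Hence an endomorphism of $K$ is determined by its restriction to the open point, which is a scalar. All scalars occur.
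\end{proof}

\subsection{Compatible families}

For triangulations $T,T'$ of a complex $S$, put
\[
\Eq_S(T,T')=\lim_{Q\in S}\Eq(T|_Q,T'|_Q),\qquad \Aut_S(T)=\Eq_S(T,T).
\]
By Lemma~\ref{lem:discrete} this is an ordinary limit of sets. Its elements are families $(\Phi_Q)_{Q\in S}$ such that $\Phi_Q|_E=\Phi_E$ whenever $E$ is a face of $Q$.

\begin{lemma}\label{lem:descent}
An element of $\Eq_S(T,T')$ determines an equivalence $\cD(T)\cong\cD(T')$ which is linear over $\lim_{Q\in S}\cR_Q$. If $S$ subdivides a polytope $P$, this gives a map
\[
\Eq_S(T,T')\to\Eq(T,T')
\]
preserving identities and composition. The restriction of the resulting local equivalence to a face $E$ of $P$ is obtained in the same way from the cells of $S$ contained in $E$.
\end{lemma}
\begin{proof}
Consider the diagram of pairs $Q\mapsto(\cR_Q,\cD(T|_Q))$, and the corresponding diagram for $T'$. Their transition functors are base changes. So the space of normalized linear equivalences between the two diagrams is the limit of the spaces $\Eq(T|_Q,T'|_Q)$.

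The open substacks $\cX_{T|_Q}$ cover $\cX_T$ and are closed under intersection. Zariski descent gives $\cD(T)=\lim_Q\cD(T|_Q)$, and likewise for $T'$. Taking limits yields the equivalence. If $S$ subdivides $P$, the monoidal functor $\cR_P\to\lim_Q\cR_Q$ makes it $\cR_P$-linear. It commutes with restriction to any subcomplex of $S$, which proves the last assertion.
\end{proof}

\subsection{Pyramids}

Let $v$ be a lattice point outside the affine span of $Q$. We write $v*Q$ for the pyramid, whose faces are $E$ and $v*E$ as $E$ runs over the faces of $Q$.

\begin{lemma}\label{lem:pyramid}
For triangulations $T,T'$ of $Q$ there is a map
\[
\Eq(T,T')\to\Eq(v*T,v*T'),\qquad\Phi\mapsto v*\Phi,
\]
preserving identities and composition. For each face $E$ of $Q$,
\[
(v*\Phi)|_E=\Phi|_E,\qquad (v*\Phi)|_{v*E}=v*(\Phi|_E).
\]
\end{lemma}
\begin{proof}
We have $\cX_{v*T}=\cA\times\cX_T$. Its map to $\cZ_{v*Q}$ factors through $\cA\times\cZ_Q$, by way of the homomorphism
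\[
\Aff_{v*Q}\to\NN\times\Aff_Q,\qquad m\mapsto(m(v),m).
\]
Hence $v*\Phi=\id_{\QCoh(\cA)}\otimes\Phi$ is $\cR_{v*Q}$-linear. The preimages of $\cZ_E$ and $\cZ_{v*E}$ in $\cA\times\cZ_Q$ are $\mathrm{pt}\times\cZ_E$ and $\cA\times\cZ_E$. This gives the two formulas, and taking $E=\emptyset$ in the first gives the normalization.
\end{proof}

\section{Windows}\label{sec:windows}

\subsection{The window category}

Fix a finite set $A\subset N$, and put $P=\Conv(A)$ and $\cY=[\Af^A/\Gm^A]$. For $\chi\in\ZZ^A$, let $\cO(\chi)$ be the line bundle on $\cY$ of the divisor $\sum_v\chi_v\{x_v=0\}$. The zonotope
\[
\nabla=\sum_{v\in A}[0,\tfrac12]\,\beta_v\subset V
\]
has full dimension, and $\nabla=-\nabla$ because $\sum\beta_v=0$. The group $\beta(\ZZ^A)$ is a lattice in $V$. Choose $b\in V$ so that this lattice misses the boundary of $b+\nabla$, and set
\[
\Theta=\{\chi\in\ZZ^A:\beta(\chi)\in b+\nabla\}.
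\]
Let $\cG\subset\QCoh(\cY)$ be the full subcategory generated under shifts and colimits by the $\cO(\chi)$ with $\chi\in\Theta$. The category $\cR_P$ is generated by line bundles which pull back to $\cO(m|_A)$, for $m\in\Aff$. Since $\Theta$ is invariant under translation by $m|_A$, the subcategory $\cG$ is an $\cR_P$-submodule.

In the next two lemmas, $T$ is \emph{any} triangulation of $P$ with vertices in $A$.

\begin{lemma}\label{lem:ff}
The restriction functor $\cG\to\cD(T)$ is fully faithful.
\end{lemma}
\begin{proof}
Line bundles are compact on both stacks. So it suffices to show that
\[
R\Gamma(\cY,\cO(\chi))\to R\Gamma(\cX_T,\cO(\chi))
\]
is an isomorphism when $\chi$ is a difference of two elements of $\Theta$. Let $I=\{v:\chi_v<0\}$. The source is spanned by the monomial $x^\chi$ if $I=\emptyset$, and vanishes otherwise. The usual \v Cech computation \cite[Theorem 9.1.3]{CLS} identifies the target with the relative cohomology $H^*(P,T_I;\CC)$, where $T_I$ is the union of the simplices of $T$ having all their vertices in $I$. This settles the case $I=\emptyset$.

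Suppose $I\ne\emptyset$. The point $\beta(\chi)$ is interior to $2\nabla=\sum[0,1]\beta_v$. Hence $\chi=y+m|_A$ with $y\in(0,1)^A$ and $m$ a real affine function. Then $\chi_v-1<m(v)<\chi_v$, so
\[
m(v)<-1\ \text{ for } v\in I,\qquad m(v)>-1\ \text{ for } v\notin I.
\]
The set $P\cap\{m<-1\}$ is nonempty and convex. Each simplex of $T$ is the join of its face with vertices in $I$ and its face with vertices outside $I$. Retracting along the lines of these joins deforms $P\cap\{m<-1\}$ onto $T_I$. Thus $T_I$ is nonempty and contractible, and the target vanishes.
\end{proof}

\subsection{Generation}

For a GIT quotient, the stability parameter tells us which Koszul complexes are exact. Without one, we still know that at least one of two opposite Koszul complexes is exact. In the quasi-symmetric case either will do.

\begin{lemma}\label{lem:gen}
If $A$ is quasi-symmetric, the $\cO(\chi)$ with $\chi\in\Theta$ generate $\cD(T)$.
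\end{lemma}
\begin{proof}
Since $U_T$ is quasi-affine, the line bundles $\cO(\chi)$ with $\chi\in\ZZ^A$ generate. We show that each lies in the triangulated subcategory generated by those with $\chi\in\Theta$. We may assume $V\neq0$.

Let $\ell_1,\dots,\ell_q$ be the lines spanned by the nonzero $\beta_v$. Let $s_j$ be the sum of the $\beta_v$ on one half of $\ell_j$. By quasi-symmetry, those on the other half sum to $-s_j$, and so $\nabla=\sum_j[-\frac12,\frac12]s_j$.

Given $\chi$, put $p=\beta(\chi)-b$ and let $r\geq 0$ be minimal with $p\in r\nabla$. The values of $r$ which occur form a closed discrete subset of $[0,\infty)$. If $r\le1$ then $\chi\in\Theta$. Otherwise, let $E$ be the smallest face of $r\nabla$ containing $p$. We induct first on $r$ and then on the codimension of $E$.

Choose a linear function $\lambda$ on $V$ which is maximized on $r\nabla$ exactly along $E$, and choose the signs of the $s_j$ so that $\lambda(s_j)\ge0$. Since $p$ is in the relative interior of $E$, we can write $p=\sum a_js_j$ with
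\[
a_j=r/2\ \text{ if }\lambda(s_j)>0,\qquad |a_j|<r/2\ \text{ if }\lambda(s_j)=0.
\]
Let $A_\pm=\{v:\pm\lambda(\beta_v)>0\}$. The numbers $\lambda(\beta_v)$ are the coefficients of a nonzero affine dependence among the points of $A$. So $A_+$ and $A_-$ are disjoint nonempty sets whose convex hulls meet, and they cannot both be vertex sets of simplices of $T$.

If $A_+$ is not, then the $x_v$ with $v\in A_+$ have no common zero on $U_T$, and their Koszul complex is exact. It expresses $\cO(\chi)$ in terms of the $\cO(\chi-e_J)$ with $\emptyset\ne J\subset A_+$, where $e_J=\sum_{v\in J}e_v$. If $A_-$ is not, we likewise express $\cO(\chi)$ in terms of the $\cO(\chi+e_J)$ with $\emptyset\ne J\subset A_-$. In either case, each new weight corresponds to a point
\[
p'=\sum_j(a_j-t_j)s_j,
\]
where $0\le t_j\le1$, the $t_j$ are not all zero, and $t_j=0$ if $\lambda(s_j)=0$.

Since $r>1$, we have $p'\in r\nabla$. Moreover $|a_j-t_j|<r/2$ for every $j$ with $\lambda(s_j)=0$, and for at least one $j$ with $\lambda(s_j)>0$. The $s_j$ with $\lambda(s_j)=0$ span the directions of $E$. So the smallest face of $r\nabla$ containing $p'$ has larger dimension than $E$. Either this face is all of $r\nabla$, and $r$ has decreased, or its codimension has decreased. This completes the induction.
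\end{proof}

\begin{prop}\label{prop:window}
Let $A$ be quasi-symmetric, and let $T,T'$ be any triangulations of $\Conv(A)$ with vertices in $A$. There is $\Phi\in\Eq(T,T')$ such that $\Phi|_Q=\id$ for every face $Q$ on which $T$ and $T'$ agree.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:ff} and~\ref{lem:gen}, both restriction functors $\cD(T)\leftarrow\cG\to\cD(T')$ are $\cR_P$-linear equivalences. Let $\Phi$ be the resulting equivalence. If $T|_Q=T'|_Q$, the two composites from $\cG$ to $\cD(T|_Q)$ are the same restriction functor, and this identifies $\Phi|_Q$ with the identity. The case $Q=\emptyset$ supplies the normalization.
\end{proof}

\section{Patchworking equivalences}\label{sec:patch}

\subsection{Regular triangulations}

We first need Kawamata's equivalences \cite{Ka} in our linear form.

\begin{prop}\label{prop:regular}
Any two regular triangulations of $P$ are locally equivalent. Hence so are any two standard triangulations.
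\end{prop}
\begin{proof}
By Theorem~\ref{thm:flips}, we may assume that they differ by a flip along a circuit $Z$. Proposition~\ref{prop:window} gives $\Phi\in\Eq(T_+,T_-)$ which is the identity on all proper faces of $\Conv(Z)$. Consider the subdivision attached to the flip. On the cell $\tau*\Conv(Z)$, take the local equivalence obtained from $\Phi$ by applying Lemma~\ref{lem:pyramid} to each vertex of $\tau$; the order of the vertices is immaterial. On all other cells take the identity. By Lemma~\ref{lem:pyramid} this family is compatible, and Lemma~\ref{lem:descent} applies.
\end{proof}

\subsection{Extension from the boundary}

Write $\partial P$ for the complex of proper faces of a nonempty polytope $P$.

\begin{prop}\label{prop:extend}
If $T$ is a standard triangulation of $P$, then the restriction map
\[
\Aut(T)\to\Aut_{\partial P}(T|_{\partial P})
\]
is surjective.
\end{prop}
\begin{proof}
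Let $v_1,\dots,v_r$ be the vertices of $P$, and let $B_i$ be the complex of faces not containing $v_i$. Then $\partial P=B_1\cup\dots\cup B_r$. For each $i$, we first construct a map
\[
s_i\colon\Aut_{B_i}(T|_{B_i})\to\Aut(T)
\]
with the following two properties:
\begin{enumerate}
\item[(i)] $s_i(h)$ restricts to $h$ on $B_i$;
\item[(ii)] if $Q$ is a face of $P$, and $h_E=\id$ for every face $E$ of $Q$ belonging to $B_i$, then $s_i(h)|_Q=\id$.
\end{enumerate}

The cells $E$ and $v_i*E$, for $E\in B_i$, form a subdivision of $P$. Pulling the vertices of $P$, starting with $v_i$, gives a regular triangulation $v_i*T_i$, where $T_i$ triangulates $B_i$. By Proposition~\ref{prop:regular} we can choose $\Psi\in\Eq(T,v_i*T_i)$. Given $h$, put
\[
h'_E=\Psi|_E\circ h_E\circ\Psi|_E^{-1}\in\Aut(T_i|_E),\qquad E\in B_i.
\]
By Lemma~\ref{lem:pyramid}, the $h'_E$ and the $v_i*h'_E$ form a compatible family on this subdivision. By Lemma~\ref{lem:descent}, they glue to an element $\tilde h\in\Aut(v_i*T_i)$. Define $s_i(h)=\Psi^{-1}\tilde h\Psi$.

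The restriction of $\tilde h$ to a face $Q$ of $P$ is glued from the cells lying in $Q$. These are the faces $E$ of $Q$ belonging to $B_i$, together with the $v_i*E$ if $v_i\in Q$. If $Q\in B_i$, the restriction is therefore $h'_Q$, which gives (i). Under the hypothesis of (ii), it is glued from identities, which gives (ii).

Now take $g_0\in\Aut_{\partial P}(T|_{\partial P})$, and define successively
\[
g_i=\bigl(s_i(g_{i-1}|_{B_i})\big|_{\partial P}\bigr)^{-1}\circ g_{i-1}.
\]
We claim that $g_i$ is the identity on $B_1\cup\dots\cup B_i$. On $B_i$ this follows from (i). If $Q\in B_j$ with $j<i$, then by induction $g_{i-1}$ is the identity on $Q$ and all its faces. By (ii), the correcting factor is the identity on $Q$ as well. This proves the claim. Hence $g_r=\id$, and $g_0$ is the restriction of a product of elements of $\Aut(T)$.
\end{proof}

\subsection{Gluing}

\begin{theorem}\label{thm:glue}
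Let $T$ and $T'$ be triangulations of a complex $S$ which are standard on every maximal cell. Then $\Eq_S(T,T')\neq\emptyset$.
\end{theorem}
\begin{proof}
Both triangulations are standard on every cell. We construct a compatible family $(\Phi_Q)$ by induction on $\dim Q$, beginning with the empty cell. Suppose it has been defined on the proper faces of $Q$, giving $\Phi_{\partial Q}$. By Proposition~\ref{prop:regular} there is some $\Psi\in\Eq(T|_Q,T'|_Q)$. By Proposition~\ref{prop:extend}, the discrepancy $(\Psi|_{\partial Q})^{-1}\circ\Phi_{\partial Q}$ extends to an element $g\in\Aut(T|_Q)$. Then $\Phi_Q=\Psi\circ g$ restricts to $\Phi_{\partial Q}$, as required.
\end{proof}

\begin{cor}\label{cor:tame}
Tame triangulations are standard.
\end{cor}
\begin{proof}
We check that the class of standard triangulations satisfies (T1)--(T3). The first holds by definition. The second follows from Proposition~\ref{prop:window}, since $\Conv(A)$ has a regular triangulation with vertices in $A$. In the situation of the third, Theorem~\ref{thm:glue} and Lemma~\ref{lem:descent} give an element of $\Eq(T,T')$.
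\end{proof}

\subsection{At infinity}\label{sec:infinity}

We return to $\Delta^\vee$, and let $S$ be the complex of its faces not containing the origin.

\begin{prop}\label{prop:infinity}
Let $\Sigma$ and $\Sigma'$ be star-shaped triangulations of $\Delta^\vee$. An element of $\Eq_S(\Sigma,\Sigma')$ induces equivalences
\[
\Coh(\bT_\Sigma)\cong\Coh(\bT_{\Sigma'}),\qquad\Coh(\partial\bT_\Sigma)\cong\Coh(\partial\bT_{\Sigma'})
\]
which commute with pushforward from the boundary.
\end{prop}
\begin{proof}
The nonnegative constant functions lie in $\Aff_Q$ for every $Q$. Since $\Aff=\ZZ\oplus M$, they define compatible maps $\cZ_Q\to\cA\times B\TT$. By Lemma~\ref{lem:descent}, we obtain an equivalence $\cD(\Sigma)\cong\cD(\Sigma')$ which is linear over $\QCoh(\cA\times B\TT)$.

The resulting map $\cX_\Sigma\to B\TT$ is that of Section~\ref{sec:stacks}. The map $\cX_\Sigma\to\cA$ is given by $\prod_vx_v$, which is a nonzerodivisor. So the derived base changes of $\cX_\Sigma$ along
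\[
B\Gm\times\mathrm{pt}\hookrightarrow\cA\times\mathrm{pt}\to\cA\times B\TT
\]
are $i\colon\partial\bT_\Sigma\hookrightarrow\bT_\Sigma$, and likewise for $\Sigma'$. By \eqref{eq:BFN}, we get equivalences
\[
\QCoh(\bT_\Sigma)\cong\QCoh(\bT_{\Sigma'}),\qquad\QCoh(\partial\bT_\Sigma)\cong\QCoh(\partial\bT_{\Sigma'})
\]
commuting with $i^*$, and hence with its right adjoint $i_*$.

The stacks $\bT_\Sigma$ and $\bT_{\Sigma'}$ are smooth and perfect. Their categories $\Coh$ therefore consist of the compact objects, and are matched by the first equivalence. An object $\mathcal F$ on the boundary belongs to $\Coh$ exactly when $i_*\mathcal F$ does. So the second equivalence preserves $\Coh$ as well.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{A glimpse beyond flips}

\subsection{Calabi--Yau examples}

For a polytope $P\subset\RR^d$, let $\Delta^\vee\subset\RR^{d+1}$ be the convex hull of $P\times\{1\}$ and the origin. Star-shaped triangulations of $\Delta^\vee$ are then the same as triangulations of $P$. The stacks $\bT_\Sigma$ are the toric crepant resolutions of the affine toric variety of the cone over $P$. The right column of \eqref{eq:diagram} gives:

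\begin{cor}
Any two toric crepant resolutions of a Gorenstein affine toric variety which are defined by tame triangulations are derived equivalent.
\end{cor}

The next two examples show that this goes beyond sequences of flops.

\begin{example}
Let $C$ be the $24$-cell, with the lattice generated by its vertices, and let $P=C\times[0,1]$. Santos \cite{Sa} constructs a unimodular triangulation $T$ of $P$ which is not connected by flips to any regular triangulation, even if all lattice points of $P$ may be used. It refines $T_0\times[0,1]$, where $T_0$ is obtained by triangulating each octahedral facet of $C$ around an axis and coning to the center $O$.

This triangulation is tame. The cells $(O*E)\times[0,1]$, for $E$ a facet of $C$, form a regular subdivision of $P$. Within each of them, the prisms of $T_0\times[0,1]$ form a regular subdivision. Finally, all triangulations of a prism over a simplex which use only its vertices are tame, by criterion (c). Two applications of criterion (e) show that $T$ is tame.

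We obtain a smooth toric Calabi--Yau sixfold which no sequence of toric flops makes quasiprojective. It is nevertheless derived equivalent to the quasiprojective crepant resolutions, and its boundary is mirror to a very affine hypersurface.
\end{example}

\begin{example}
By the Cayley trick \cite[Chapter 9]{DRS}, triangulations of a Lawrence configuration correspond to fine zonotopal tilings, compatibly with flips. Liu \cite{Li} has found a three-dimensional zonotope whose fine tilings are not connected by flips. All the corresponding triangulations are tame by criterion (c), so all of them give mirrors to the same hypersurface.
\end{example}

\subsection{What remains}\label{sec:remains}

Our proof of Theorem~\ref{main}(A) uses only that the triangulations of the facets are standard. The hypothesis could thus be removed altogether if every triangulation were standard. We do not know whether this is so, nor whether every triangulation is tame. The gluing theorem does constrain a smallest exception.

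\begin{prop}
Suppose that a non-standard triangulation exists, and choose one, $T$, of a polytope $P$ with as few lattice points as possible. Then $T$ cannot be joined to a regular triangulation by a chain of triangulations in which consecutive terms refine a common subdivision with more than one maximal cell.
\end{prop}
\begin{proof}
Each cell of such a subdivision omits a vertex of $P$, and so has fewer lattice points than $P$. All its triangulations are therefore standard. By Theorem~\ref{thm:glue} and Lemma~\ref{lem:descent}, consecutive terms of the chain are locally equivalent. This would make $T$ standard.
\end{proof}

Moreover, the vertices of such a $T$ lie in no quasi-symmetric set with convex hull $P$, by Proposition~\ref{prop:window}. By Proposition~\ref{prop:dilate}, all sufficiently large dilates of $T$ are standard.

\end{document}
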